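\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Hedenmalm's global uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm proved that a nontrivial solution of $\Delta^Nu=0$ in a planar
domain can vanish to order greater than $N$ on an analytic boundary arc only
if the Schwarz function of the arc solves a polynomial equation whose
coefficients are holomorphic in the whole domain. We give a short proof, in
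which the polynomial is written down as a Taylor polynomial in $\bar z$.
Neither the Almansi expansion nor Holmgren's theorem is needed, and the
argument also works without boundary smoothness of $u$. A second explicit
formula gives the converse for meromorphic Schwarz functions, for every $N$
and with no restriction on the number of poles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
For $z=x+\imag y$ we write $\partial=\frac12(\partial_x-\imag\partial_y)$ and
$\dbar=\frac12(\partial_x+\imag\partial_y)$, so that $\Delta=4\partial\dbar$.
Solutions of $\Delta^Nu=0$ are called \emph{$N$-harmonic}. A function is
\emph{nontrivial} unless it vanishes identically.

Throughout, $\Omega\subset\C$ is a domain and $I$ is a nonempty open
real-analytic arc of $\partial\Omega$. By this we mean that each point of $I$
has a neighborhood which can be mapped conformally onto the unit disk in such
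a way that $\Omega$ corresponds to the upper half-disk and $I$ to the real
diameter. The normal derivative on $I$ is denoted by $\partial_n$. The
\emph{Schwarz function} $S$ of $I$ is holomorphic in a neighborhood $\Oc$ of
$I$ and satisfies $S(z)=\bar z$ on $I$ (see \cite{Dav}). As in \cite{Hed}, the
set $\Oc\cap\Omega$ is taken to be connected.

\subsection{The global Holmgren problem}
We say that $u$ is \emph{$R$-flat} on $I$ if
\[
u=\partial_nu=\cdots=\partial_n^{R-1}u=0\quad\text{on }I.
\]
By Holmgren's theorem, an $N$-harmonic function which is $2N$-flat on $I$ is
trivial. Hedenmalm \cite{Hed} asked whether less flatness is enough when the
equation holds in all of $\Omega$. He found that the answer depends on how $S$
continues into $\Omega$.

\subsection{The uniqueness criterion}
The main result of \cite{Hed} is the following. It is Theorem 1.4 there,
stated for bounded simply connected $\Omega$. (Our references to \cite{Hed}
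are to the preprint of December 2013.)

\begin{thm}[Hedenmalm]\label{thm-main}
Let $N<R\le2N$. Suppose that $u:\Omega\to\C$ is nontrivial and $N$-harmonic,
is of class $C^{2N-1}$ on $\Omega\cup I$, and is $R$-flat on $I$. Then there
are holomorphic functions $\psi_1,\ldots,\psi_N$ in $\Omega$, not all trivial,
such that $\Psi(z,w)=\sum_{k=1}^N\psi_k(z)w^{k-1}$ satisfies
\begin{equation}\label{eq-root}
\Psi(z,w)=\mathrm{O}(|w-S(z)|^{R-N})\quad\text{as }w\to S(z),
\qquad z\in\Oc\cap\Omega.
\end{equation}
\end{thm}

The proof in \cite{Hed} takes the Almansi expansion of $\partial^Nu$, shows by
recursion that its coefficients are continuous up to $I$, applies a boundary
uniqueness theorem, and uses Holmgren's theorem to see that $\Psi$ is
nontrivial. For $N=2$ and $R=3$ there is also a proof by Borichev and Hedenmalm
\cite{BoHe}, which uses the theorems of Cauchy--Kovalevskaya and Holmgren.

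We keep from \cite{Hed} the function $\partial^Nu$ and the appeal to boundary
uniqueness, which here is just Morera's theorem. The other three steps
disappear. We define $\Psi$ by the formula \eqref{eq-Psi} below, from which its
holomorphy, its boundary values and its nontriviality can all be read off. The
identity behind this is the telescoping sum familiar from Taylor's formula and
from the theory of polyanalytic functions (for which see \cite{Balk}). The
device of passing to $\bar u$ when $\partial^Nu\equiv0$ is borrowed from the
biharmonic argument in \cite{BoHe}.

The same formula shows that only the decay of $u$ matters. This covers the
reduction of smoothness indicated in \cite[Remark 1.9]{Hed}. Put
$\delta(z)=\dist(z,\partial\Omega)$.

\begin{prop}\label{prop-decay}
In Theorem \ref{thm-main}, the smoothness and flatness of $u$ may be replaced
by the condition that $u(z)=\mathrm{o}(\delta(z)^{R-1})$ as $z\to a$, for each
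$a\in I$. In particular, $C^{2N-1}$ may be replaced by $C^{R-1}$.
\end{prop}

\begin{cor}\label{cor-mero}
If $R\ge3N/2$ in Theorem \ref{thm-main} or Proposition \ref{prop-decay}, then
$S$ extends meromorphically to $\Omega$.
\end{cor}

\subsection{Flat functions from a meromorphic Schwarz function}
The converse also comes from a single formula, \eqref{eq-F} below.

\begin{thm}\label{thm-exist}
Let $\Omega$ be a Jordan domain and $I\ne\partial\Omega$. If $S$ extends
meromorphically to $\Omega$, then for each $N\ge1$ there is a nontrivial
$N$-harmonic function in $\Omega$ which extends real-analytically across $I$
and is $(2N-1)$-flat on $I$.
\end{thm}

\begin{rem}
For $N=2$, smooth $\partial\Omega$ and finitely many poles, this is
\cite[Theorem 1.10]{Hed}. For the disk, examples for all $N$ are found in
\cite{BoHe}. In \cite[Remark 1.12]{Hed} it is suggested that the finiteness
condition is superfluous, and Theorem \ref{thm-exist} confirms this. That
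remark also proposes a converse for branched Schwarz functions, which we do
not address.
\end{rem}

Together these results settle the problem for $3N/2\le R<2N$. The case $N=2$,
$R=3$ contains Corollaries 1.8 and 1.13 of \cite{Hed}.

\begin{cor}\label{cor-iff}
Let $\Omega$ be a Jordan domain, $I\ne\partial\Omega$, and $3N/2\le R<2N$. A
nontrivial $N$-harmonic function in $\Omega$ which is of class $C^{R-1}$ on
$\Omega\cup I$ and $R$-flat on $I$ exists if and only if $S$ extends
meromorphically to $\Omega$. If $\partial\Omega$ is an ellipse, this happens if
and only if it is a circle.
\end{cor}

\section{The proof of Theorem \ref{thm-main} and its consequences}

\subsection{Two standard facts}
Both facts are also used in \cite{Hed}. We include their proofs for
completeness.

\begin{lem}\label{lem}
{\rm(a)} If $u\in C^{R-1}(\Omega\cup I)$ is $R$-flat on $I$, then all its
partial derivatives of order less than $R$ vanish on $I$.

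{\rm(b)} If $g$ is holomorphic in $\Oc\cap\Omega$ and tends to $0$ at each
point of $I$, then $g\equiv0$.
\end{lem}

\begin{proof}
(a) Suppose that the derivatives of order $k-1$ vanish on $I$, where
$1\le k<R$. Differentiating along $I$, we see that at a point of $I$ every
derivative of order $k$ which involves the tangent direction is zero. The
remaining one is $\partial_n^ku=0$.

(b) Near a point of $I$, extend $g$ by zero across $I$. The extension is
continuous, and hence holomorphic by Morera's theorem. It vanishes on an open
set, and $\Oc\cap\Omega$ is connected.
\end{proof}

\subsection{The Taylor polynomial in $\bar z$}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f=\partial^Nu$ if this function is nontrivial, and let $f=\bar u$
otherwise. In either case $f$ is nontrivial, $\dbar^Nf=0$ in $\Omega$, and
$f\in C^{N-1}(\Omega\cup I)$. By Lemma \ref{lem}(a), $\dbar^jf=0$ on $I$ for
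$0\le j<R-N$. Put
\begin{equation}\label{eq-Psi}
\Psi(z,w):=\sum_{k=0}^{N-1}\frac{(w-\bar z)^k}{k!}\,\dbar^kf(z).
\end{equation}
This polynomial in $w$ is nontrivial, since $\Psi(z,\bar z)=f(z)$. Its
coefficients are holomorphic in $\Omega$, since the sum telescopes when we
differentiate it:
\[
\dbar_z\Psi(z,w)=\frac{(w-\bar z)^{N-1}}{(N-1)!}\,\dbar^Nf(z)=0.
\]
Thus, for $0\le j<R-N$, the function
\begin{equation}\label{eq-g}
g_j(z):=(\partial_w^j\Psi)(z,S(z))
=\sum_{k=j}^{N-1}\frac{(S(z)-\bar z)^{k-j}}{(k-j)!}\,\dbar^kf(z)
\end{equation}
is holomorphic in $\Oc\cap\Omega$. As $S(z)=\bar z$ on $I$, its boundary values
there are $\dbar^jf=0$. By Lemma \ref{lem}(b), $g_j\equiv0$. So $S(z)$ is a
zero of $\Psi(z,\cdot)$ of order at least $R-N$, which is \eqref{eq-root}.
\end{proof}

\begin{rem}
The proof uses $S$ only on $\Oc\cap(\Omega\cup I)$, so it applies equally to
the one-sided Schwarz functions of \cite{Hed}. It also yields Holmgren's
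theorem for $\Delta^N$. Indeed, for $R=2N$ the conclusion is impossible, since
a nonzero polynomial of degree less than $N$ has no zero of order $N$.
\end{rem}

\subsection{The consequences}

\begin{proof}[Proof of Proposition \ref{prop-decay}]
The boundary hypotheses were used above only to show that $g_j$ tends to $0$
on $I$. We derive this from the decay condition. The standard interior estimate
for the elliptic operator $\Delta^N$, rescaled to the disk of radius
$r=\delta(z)/2$ about $z$, reads
\[
|\partial^l\dbar^ku(z)|\le C_{N,k,l}\,r^{-k-l}\sup_{|t-z|\le r}|u(t)|.
\]
Hence, for either choice of $f$, we have
$\dbar^kf=\mathrm{o}(\delta^{R-N-1-k})$ as $z\to a\in I$. Moreover,
$S(z)-\bar z=\mathrm{O}(\delta)$, because this function is smooth near $a$ and
vanishes on $I$. Every term in \eqref{eq-g} is therefore
$\mathrm{o}(\delta^{R-N-1-j})$, and tends to $0$ when $j<R-N$.

Finally, an $R$-flat function of class $C^{R-1}$ satisfies the decay condition,
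by Lemma \ref{lem}(a) and Taylor's formula at the nearest point of $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mero}]
Let $K$ be the field of meromorphic functions in $\Omega$, viewed as a subfield
of the meromorphic functions in $\Oc\cap\Omega$. Then $S$ is a root of
multiplicity at least $R-N$ of the nonzero polynomial $\Psi\in K[w]$. It is a
simple root of its minimal polynomial $P\in K[w]$, as $K$ has characteristic
zero. So $P^{R-N}$ divides $\Psi$, and $\deg P\le(N-1)/(R-N)<2$. This means
that $S\in K$.
\end{proof}

\section{The construction of flat polyharmonic functions}

\subsection{An integral formula}
The kernel in \eqref{eq-F} is, up to a constant factor, the classical Riemann
function of $\Delta^N$ (see Vekua \cite{Vek}), taken along the complexified
arc. As in \cite{Hed}, we cancel the poles of $S$ by zeros of a density.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
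We first choose the density. Map $\Omega$ conformally onto the upper half-plane
by a function $\tau$ which sends some point of $\partial\Omega\setminus I$ to
$\infty$. By Carath\'eodory's theorem and Schwarz reflection, $J=\tau(I)$ is an
open real interval and $\tau$ is holomorphic across $I$. The images of the
poles of $S$ have no accumulation point in the domain
$G=(\C\setminus\R)\cup J$. By Weierstrass' theorem on prescribed zeros
\cite[Theorem 15.11]{Rud}, there is a nontrivial holomorphic function $p$ in
$G$ such that $(p\circ\tau)S^{N-1}$ has no poles in $\Omega$. Put
\[
q(\zeta):=p(\zeta)\overline{p(\bar\zeta)},\qquad h:=(q\circ\tau)\,\tau'.
\]
Then $h$ is nontrivial, and the form $h(t)\,\diff t=q(\tau)\,\diff\tau$ is real
along $I$. The functions $h,Sh,\ldots,S^{N-1}h$ are holomorphic in a simply
connected domain $\Omega'\supset\Omega\cup I$, obtained by adding to $\Omega$ a
thin collar along $I$.

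For $a\in I$ and $z\in\Omega'$, define
\begin{equation}\label{eq-F}
F_a(z):=\int_a^z(z-t)^{N-1}(\bar z-S(t))^{N-1}h(t)\,\diff t,
\qquad u:=\im F_a.
\end{equation}
This $F_a$ is a polynomial in $\bar z$ of degree less than $N$, with
coefficients holomorphic in $\Omega'$. Hence $\dbar^NF_a=0$, and $u$ is
real-analytic and $N$-harmonic in $\Omega'$. Since $\partial^N\overline{F_a}=0$,
we have
\[
2\imag\,\partial^N\dbar^{N-1}u=\partial^N\dbar^{N-1}F_a
=(N-1)!\,\partial^N\!\int_a^z(z-t)^{N-1}h(t)\,\diff t=[(N-1)!]^2h,
\]
so $u$ is nontrivial in $\Omega$.

For $t\in I$ the kernel in \eqref{eq-F} equals $|z-t|^{2N-2}$, so the integral
over any subarc of $I$ is real. Therefore \emph{$u$ does not depend on the
choice of $a\in I$}. Given $a\in I$ and $z$ close to $a$, we integrate along
the segment $[a,z]$. There both $z-t$ and $\bar z-S(t)$ are
$\mathrm{O}(|z-a|)$, because $S(a)=\bar a$. Thus
$u(z)=\mathrm{O}(|z-a|^{2N-1})$ at every $a\in I$, and $u$ is $(2N-1)$-flat
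on $I$.
\end{proof}

\begin{rem}
In the setting of \cite[Theorem 1.10]{Hed}, the boundary is $C^\infty$ and
there are finitely many poles. We may then take $p$ to be a polynomial, and
choose the point sent to $\infty$ outside $\bar I$. If the analytic arc is
understood to include its endpoints, $u$ is $C^\infty$ at these points too,
since $\tau$ is, by the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom}.
\end{rem}

\subsection{The equivalence and the ellipse}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
The equivalence follows from Corollary \ref{cor-mero} and Theorem
\ref{thm-exist}. The circle $|z|=r$ has $S(z)=r^2/z$, which is meromorphic. For
the ellipse $z=\alpha\cos\theta+\imag\beta\sin\theta$ with $\alpha>\beta>0$,
put $c=\sqrt{\alpha^2-\beta^2}$. Substitution shows that
\[
\big(c^2S(z)-(\alpha^2+\beta^2)z\big)^2=4\alpha^2\beta^2(z^2-c^2)
\]
on $I$. If $S$ were meromorphic in $\Omega$, this identity would persist there.
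But the right-hand side has a simple zero at the focus $c\in\Omega$, so it is
not the square of a meromorphic function.
\end{proof}

\end{document}
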